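\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{re}[theorem]{Remark}
\newenvironment{remark}{\begin{re}\em}{\end{re}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\square$\par\medskip}

\begin{document}

\title{COMPACT K\"AHLER FOURFOLDS HAVE THE BETTI NUMBERS OF PROJECTIVE FOURFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Four is the first dimension in which a compact K\"ahler manifold can fail to have the homotopy type of a projective manifold. We prove that Betti numbers cannot detect this failure: every compact K\"ahler fourfold has the Betti numbers of a smooth projective fourfold. Two families of Fano fibrations over curves realize all the candidate values, except in the range $b_4=b_2$, $b_1\geq 4$. In that range we show, by restricting to the fibres of the Albanese map, that the manifold has no nonzero holomorphic $2$-form and is therefore itself projective.

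\subsection{Betti vectors.}

All manifolds are connected, and cohomology has real coefficients unless a Hodge type is specified. By Poincar\'e duality, the Betti numbers of a compact K\"ahler fourfold are determined by its {\it Betti vector} $(b_1,b_2,b_3,b_4)$. The Hodge decomposition and the hard Lefschetz theorem give
$$b_1,\ b_3\ \text{even},\qquad 0\leq b_1\leq b_3,\qquad 1\leq b_2\leq b_4 .$$
A vector of integers satisfying these conditions will be called {\it admissible}.

By Kodaira's theorem [K54], a compact K\"ahler manifold with $h^{2,0}=0$ is projective. A non-projective one therefore has $b_2\geq 3$.

\subsection{Fibrations over curves.}\label{fib}

Let $f:X\to C$ be a surjective holomorphic map with connected fibres from a compact K\"ahler manifold to a smooth curve. We fix a non-empty finite set $\Sigma\subset C$ containing the critical values of $f$. We put $U=C\setminus\Sigma$ and $X_U=f^{-1}(U)$, and denote by $F$ a fibre over a point of $U$. The groups $H^k(F)$ form a local system $R^k$ on $U$.

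We shall use the {\it global invariant cycle theorem}: the image of the restriction $H^k(X)\to H^k(F)$ is the subspace of $\pi_1(U)$-invariant classes. It is due to Deligne ([D71], 4.1.1). In the K\"ahler case it is contained in the decomposition theorem for the constant sheaf [Sa90].

\subsection{The main results.}

\begin{theorem}\label{main}
For every compact K\"ahler manifold $X$ of dimension $4$ there is a smooth complex projective fourfold $Y$ such that $b_k(Y)=b_k(X)$ for all $k$.
\end{theorem}

This follows from two statements. The first is a criterion of projectivity that involves only Betti numbers and holds in all dimensions from $4$ on.

\begin{theorem}\label{crit}
Let $X$ be a compact K\"ahler manifold of dimension $n\geq 4$ with $b_4(X)=b_2(X)$ and $b_1(X)\geq 4$. Then $h^{2,0}(X)=0$. In particular, $X$ is projective.
\end{theorem}

The second solves the construction problem for the Betti numbers of fourfolds in the whole range where non-projective ones can then occur.

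\begin{theorem}\label{real}
An admissible vector $(b_1,b_2,b_3,b_4)$ is the Betti vector of a smooth projective fourfold in each of the following two cases:

1. $b_4>b_2\geq 3$.

2. $b_4=b_2\geq 2$ and $b_3\geq 3b_1-4$.

\noindent The last inequality is automatic when $b_1\leq 2$.
\end{theorem}

Theorem \ref{crit} is proved in \S\ref{alb} and \S\ref{proj}. Theorems \ref{real} and \ref{main} are proved in \S\ref{constr} and \S\ref{end}.

\begin{remark}
Theorem \ref{crit} is false for $n=3$, where $b_4=b_2$ always holds. For every $n\geq 4$ it also becomes false if $b_4=b_2$ is replaced by $b_4=b_2+1$. In both cases $T\times\PP^{n-2}$ is a counterexample, with $T$ a non-projective complex torus of dimension $2$.
\end{remark}

\subsection{Motivation: the Kodaira problem.}

Compact K\"ahler manifolds deform to projective ones in dimension $2$ by Kodaira [K63], and in dimension $3$ by Lin [L17]. In each dimension $n\geq 4$, Voisin [V04] constructed compact K\"ahler manifolds whose cohomology ring is not that of a projective manifold. Her obstruction uses the cup product in an essential way, and leaves open the numerical form of the problem.

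\begin{question}\label{q}
Does every compact K\"ahler manifold have the Betti numbers, or even the Hodge numbers, of a projective manifold?
\end{question}

This question belongs to the construction problem surveyed by Simpson [Si04]. The closest earlier results are the following. Kotschick and Schreieder [KS13] determined the universal linear relations and congruences among Hodge numbers, and these are the same for the two classes of manifolds. Paulsen and Schreieder [PS19] realized every Hodge diamond modulo any given integer by a projective manifold. Schreieder [Sc15] realized prescribed Betti numbers in all degrees except the middle one, under lower bounds on the differences $b_{2k}-b_{2k-2}$. Question \ref{q} asks for exact equality in all degrees. To our knowledge it was open in every dimension $n\geq 4$, even for Betti numbers.

Theorem \ref{main} answers it for Betti numbers when $n=4$. We do not settle it for $n\geq 5$, nor for Hodge numbers.

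\section{The Albanese fibration when $b_4=b_2$.}\label{alb}

In this section and the next, $X$ satisfies the hypotheses of Theorem \ref{crit}, and $\omega$ is a K\"ahler class on $X$. By the hard Lefschetz theorem, the equality $b_4=b_2$ means that
\begin{equation}\label{iso}
\omega\cdot{}:H^2(X)\longrightarrow H^4(X)\quad\text{is an isomorphism.}
\end{equation}

\begin{lemma}\label{square}
Let $\varphi$ be a nonzero real $(1,1)$-class on $X$ with $\varphi^2=0$. Then $\varphi\cdot H^2(X)=\R\,\varphi\omega$.
\end{lemma}

\begin{pf}
Put $Q(x,y)=\int_X xy\,\omega^{n-4}$ for $x,y\in H^4(X,\C)$. By (\ref{iso}), we have $H^{2,2}=\omega H^{1,1}$ and $H^{3,1}=\omega H^{2,0}$. The Hodge--Riemann relations in degree $2$ then show that $Q$ has signature $(1,h^{1,1}-1)$ on the real $(2,2)$-classes, and that $Q(x,\bar x)>0$ for $0\neq x\in H^{3,1}$.

Since $\varphi^2=0$, the form $Q$ vanishes identically on $\varphi\cdot H^2(X,\C)$. Hence $\varphi H^{2,0}=0$, and by conjugation $\varphi H^{0,2}=0$. The space $\varphi H^{1,1}(X,\R)$ is totally isotropic, so it has dimension at most one. It contains $\varphi\omega$, which is nonzero by (\ref{iso}).
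\end{pf}

\begin{proposition}\label{curve}
There is a surjective holomorphic map with connected fibres $f:X\to C$ onto a smooth curve of genus $g=b_1(X)/2\geq 2$.
\end{proposition}

\begin{pf}
Let $\alpha\neq 0$ and $\beta$ be holomorphic $1$-forms on $X$. Let $\varphi$ and $\psi$ be the classes of $i\alpha\wedge\bar\alpha$ and $i\beta\wedge\bar\beta$. Then $\varphi^2=\psi^2=0$ and $\int_X\varphi\,\omega^{n-1}>0$. By Lemma \ref{square}, $\varphi\psi=c\,\varphi\omega$ for some $c\in\R$. Multiplying by $\psi$ gives
$$0=\varphi\psi^2=c\,\varphi\psi\omega=c^2\varphi\omega^2,$$
so $c=0$. Thus $\int_X\varphi\psi\,\omega^{n-2}=0$, which forces $\alpha\wedge\beta=0$.

The Albanese map of $X$ therefore has one-dimensional image. Let $f:X\to C$ be given by its Stein factorization. Every holomorphic $1$-form on $X$ comes from $C$, so $C$ has genus $b_1(X)/2$.
\end{pf}

From now on we use the notation of \S\ref{fib} for this map $f$, and put $\omega_F=\omega|_F$. The fibre $F$ has dimension $n-1\geq 3$.

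\begin{proposition}\label{inv}
The image of $H^2(X)\to H^2(F)$ is the line $\R\,\omega_F$. Consequently:

1. Every holomorphic $2$-form on $X$ restricts to zero on $F$.

2. Every monodromy invariant class in $H^2(F)$ is a multiple of $\omega_F$.
\end{proposition}

\begin{pf}
Let $\varphi$ be the class of $F$. It is nonzero and $\varphi^2=0$. By Lemma \ref{square}, every class in $H^2(X)$ is the sum of a multiple of $\omega$ and a class $y$ with $\varphi y=0$. We must show that $y|_F=0$.

Each Hodge component of $y$ is also annihilated by $\varphi$, so we may take $y$ to be a complex class of pure type. Then
$$\int_F y\,\omega^{n-2}=\int_X\varphi y\,\omega^{n-2}=0,\qquad
\int_F y\bar y\,\omega^{n-3}=\int_X\varphi y\bar y\,\omega^{n-3}=0 .$$
The first equality says that $y|_F$ is primitive. The second then gives $y|_F=0$, by the Hodge--Riemann relations on $F$.

Assertion 1 follows because $\omega_F$ has type $(1,1)$ and a holomorphic form on $F$ is determined by its class. Assertion 2 follows from the global invariant cycle theorem.
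\end{pf}

\section{Criterion of projectivity.}\label{proj}

We now show that the fibres have no holomorphic $1$-forms. The first step concerns their cohomology in degree $3$, and it is here that $g\geq 2$ is used.

\begin{proposition}\label{three}
We have $H^3(F)=\omega_F\cdot H^1(F)$. In particular, $h^{3,0}(F)=0$.
\end{proposition}

\begin{pf}
Since $\dim F\geq 3$ and $\omega_F$ is invariant, the Lefschetz decomposition is a decomposition of local systems
$$R^3=\omega R^1\oplus P,$$
where $P$ is the primitive part. We must show that $P=0$. For a local system $V$ on $U$, let $H^1_!(U,V)$ be the image of $H^1_c(U,V)\to H^1(U,V)$.

\medskip
$\bullet$ {\it First step: $H^1_!(U,P)=0$.}

The curve $U$ is not compact. So a local system on $U$ has cohomology only in degrees $0,1$, and cohomology with compact support only in degrees $1,2$. The two Leray spectral sequences of $X_U\to U$ thus reduce to exact sequences
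$$0\to H^1(U,R^{k-1})\to H^k(X_U)\to H^0(U,R^k)\to 0,$$
$$0\to H^2_c(U,R^{k-2})\to H^k_c(X_U)\to H^1_c(U,R^{k-1})\to 0,$$
which are compatible with multiplication by $\omega$. The map $H^4_c(X_U)\to H^4(X_U)$ respects the Leray filtrations, so its image is $H^1_!(U,R^3)$. It also factors through $H^4(X)$.

Let $\xi\in H^1_!(U,P)\subset H^4(X_U)$. By what precedes and (\ref{iso}), there is $x\in H^2(X)$ with $\xi=(\omega x)|_{X_U}$. As $\xi|_F=0$, we have $\omega_F\cdot x|_F=0$. Multiplication by $\omega_F$ is injective on $H^2(F)$, because $\dim F\geq 3$. Hence $x|_F=0$, that is, $x|_{X_U}\in H^1(U,R^1)$. Therefore $\xi$ lies in both summands of
$$H^1(U,R^3)=H^1(U,\omega R^1)\oplus H^1(U,P),$$
and $\xi=0$.

\medskip
$\bullet$ {\it Second step: $\dim H^1_!(U,P)\geq (2g-2)\,{\rm rk}\,P$.}

Let $j:U\to C$ be the inclusion. The map $H^1_c(U,P)\to H^1(C,j_*P)$ is surjective, since $j_*P/j_!P$ has finite support. The map $H^1(C,j_*P)\to H^1(U,P)$ is injective, by the Leray spectral sequence of $j$. Thus $H^1_!(U,P)\cong H^1(C,j_*P)$.

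The stalk of $j_*P$ at $s\in\Sigma$ is the space of invariants of the local monodromy, and has dimension at most ${\rm rk}\,P$. So
$$\chi(C,j_*P)=(2-2g-\#\Sigma)\,{\rm rk}\,P+\sum_{s\in\Sigma}\dim(j_*P)_s\leq(2-2g)\,{\rm rk}\,P .$$
This gives the required inequality. Since $g\geq 2$, the two steps imply $P=0$.
\end{pf}

\begin{proposition}\label{one}
We have $b_1(F)=0$.
\end{proposition}

\begin{pf}
The monodromy acts on $H^*(F)$ by algebra automorphisms which fix $\omega_F$. It therefore preserves the symplectic form $(a,b)\mapsto\int_F ab\,\omega_F^{n-2}$ on $H^1(F)$, the dual element of $\bigwedge^2H^1(F)$, and the image of that element in $H^2(F)$.

Choose a basis $\eta_1,\dots,\eta_r$ of $H^0(F,\Omega^1_F)$ such that $i\int_F\eta_j\wedge\bar\eta_k\wedge\omega_F^{n-2}=\delta_{jk}$. Up to a nonzero constant, the invariant class just described is the class of
$$\theta=i\sum_{j=1}^r\eta_j\wedge\bar\eta_j .$$
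By Proposition \ref{inv}, $[\theta]=c\,\omega_F$ for some $c\in\R$, and
$$c\int_F\omega_F^{n-1}=\int_F\theta\wedge\omega_F^{n-2}=r .$$

Suppose that $r>0$. Then $c>0$, and $[\theta]^3\neq 0$ because $\dim F\geq 3$. Hence one of the holomorphic $3$-forms $\eta_j\wedge\eta_k\wedge\eta_l$ is nonzero. This contradicts Proposition \ref{three}.
\end{pf}

The last ingredient is due to Campana ([C06], Proposition 2.2). We include the argument in the form that we need.

\begin{lemma}\label{camp}
Let $f:X\to C$ be as in \S\ref{fib}, with $b_1(F)=0$. A holomorphic $2$-form $\sigma$ on $X$ which restricts to zero on every fibre over $U$ is zero.
\end{lemma}

\begin{pf}
Along such a fibre $F$, with conormal bundle $N_F^*$, there is an exact sequence
$$0\to N_F^*\otimes\Omega^1_F\to\Omega^2_X|_F\to\Omega^2_F\to 0 .$$
By hypothesis, $\sigma$ defines a section of the first term. This term has no nonzero section, since $N_F^*$ is trivial and $b_1(F)=0$. So $\sigma$ vanishes at every point of the dense open set $X_U$.
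\end{pf}

\begin{pf}[Proof of Theorem \ref{crit}]
By Proposition \ref{inv}, every holomorphic $2$-form on $X$ restricts to zero on the fibres over $U$. By Proposition \ref{one} and Lemma \ref{camp}, it is zero. Kodaira's theorem then shows that $X$ is projective.
\end{pf}

In dimension $4$ the same arguments also determine the type of the fibres.

\begin{corollary}
A compact K\"ahler fourfold with $b_4=b_2$ and $b_1\geq 4$ is fibred over a curve of genus $b_1/2$, with Fano threefolds as general fibres.
\end{corollary}

\begin{pf}
By Proposition \ref{inv}, $c_1(F)=c_1(X)|_F=\lambda\,\omega_F$ for some $\lambda\in\R$. By Riemann--Roch and Propositions \ref{three} and \ref{one},
$$\tfrac1{24}\,c_1(F)c_2(F)=\chi(\OO_F)=1+h^{2,0}(F)>0 .$$
So $\lambda\neq 0$. If $\lambda<0$, then $K_F$ is ample, and Yau's inequality $3K_F^3\leq 8K_F\cdot c_2(F)$ ([Y77]) gives $c_1(F)c_2(F)<0$. Thus $\lambda>0$.
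\end{pf}

\section{Two families of projective fourfolds.}\label{constr}

We write $P_Y=\sum_k b_k(Y)\,x^k$ for the Poincar\'e polynomial of $Y$. We shall use two standard formulas, valid for $Y$ smooth and projective.

If $\widetilde Y$ is the blow-up of $Y$ along a submanifold $Z$ of codimension $c$, then
\begin{equation}\label{blow}
P_{\widetilde Y}=P_Y+(x^2+x^4+\dots+x^{2c-2})\,P_Z .
\end{equation}
If $\C^*$ acts algebraically on $Y$, the components $Z_1,\dots,Z_s$ of the fixed locus are smooth, and
\begin{equation}\label{BB}
P_Y=\sum_{l=1}^s x^{2d_l}\,P_{Z_l},
\end{equation}
where the {\it index} $d_l$ is the number of positive weights of $\C^*$ on the tangent space of $Y$ at a point of $Z_l$ (Frankel [Fr59], Bia\l ynicki-Birula [BB73]).

In this section, $C$ is a smooth projective curve of arbitrary genus $g\geq 0$. The first family adjusts $b_4$ and leaves the other Betti numbers unchanged.

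\begin{proposition}\label{quad}
For every $m\geq 0$ there is a smooth projective fourfold $V$, fibred over $C$ with smooth quadric threefolds as general fibres, whose Betti vector is $(2g,\,2,\,2g,\,2+m)$.
\end{proposition}

\begin{pf}
Let $A$ be a reduced divisor of degree $m$ on $C$. Put $N=\OO_C(A)$, and let $s$ be a section of $N$ with divisor $A$. Consider the bundle of lines in $\OO\oplus N\oplus\OO\oplus N\oplus\OO$, with fibre coordinates $(u_1,v_1,u_2,v_2,w)$. Let $V$ be the hypersurface defined by the $N$-valued equation
$$u_1v_1+u_2v_2=s\,w^2 .$$
The map $V\to C$ is smooth away from the vertices of the $m$ quadric cones lying over $A$. Near a vertex we may set $w=1$, and $s$ is a local coordinate on $C$. So $(u_1,v_1,u_2,v_2)$ are local coordinates on $V$. Thus $V$ is smooth, and it is connected because its fibres are.

Let $\C^*$ act with weights $(1,-1,2,-2,0)$. The fixed locus in $V$ consists of the four coordinate sections corresponding to $u_2,u_1,v_1,v_2$, whose indices are $0,1,2,3$, and of the $m$ vertices. The tangent weights at a vertex are $\pm1,\pm2$, so its index is $2$. By (\ref{BB}),
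$$P_V=(1+x^2+x^4+x^6)\,P_C+m\,x^4,$$
which gives the stated Betti vector.
\end{pf}

Blowing up a curve increases $b_4-b_2$. To adjust $b_3$ while keeping $b_4=b_2$, we use instead a fibration with general fibre $(\PP^1)^3$ whose factors are permuted by the monodromy. Such fibrations occur in the study of sextic del Pezzo fibrations (see [Fu18]). We construct them inside a Quot scheme, and compute with the torus action studied by Bifet [Bi89].

\begin{proposition}\label{cube}
Let $\pi:D\to C$ be a map of degree $3$ from a smooth connected projective curve, such that every fibre has at least two points. Then there is a smooth projective fourfold $W$ with Betti vector $(2g,\,2,\,2g(D),\,2)$.
\end{proposition}

\begin{pf}
Let ${\rm Quot}$ be the projective scheme of subsheaves $M\subset\OO_D^{\oplus2}$ of colength $3$. The divisor of the map $\bigwedge^2M\to\OO_D$ defines a morphism $\delta:{\rm Quot}\to{\rm Sym}^3D$. Define $W$ as the fibre product
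$$W=\{(t,M)\in C\times{\rm Quot}\ :\ \delta(M)=\pi^*t\}.$$

\medskip
$\bullet$ {\it $W$ is a smooth connected fourfold.}

Let $\Delta\subset C$ be a small disc with coordinate $t$. Then $\pi^{-1}(\Delta)$ is a disjoint union of discs, and the quotient $\OO_D^{\oplus 2}/M$ splits accordingly. So $W|_\Delta$ is a fibre product over $\Delta$, with one factor for each of these discs. A disc on which $\pi$ is an isomorphism contributes the factor $\PP^1\times\Delta$.

There is at most one other disc, and on it $\pi$ is given by $t=z^2$. It contributes the space $W'$ of pairs $(t,T)$, where $T$ is a quotient of $\OO^{\oplus2}$ of length $2$ on which multiplication by $z$ has characteristic polynomial $z^2-t$. Let $e_1,e_2\in T$ be the images of the standard generators. The space $W'$ has the following open subsets.

(a) The set where $e_1$ generates $T$. Here $T\cong\C[z]/(z^2-t)$ and $e_2=(a+bz)e_1$, so $(t,a,b)$ are coordinates.

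(b) The set where $e_2$ generates $T$, which is described in the same way.

(c) The set where $e_1,e_2$ form a basis of $T$ over $\C$. Here $T$ is determined by the matrix of $z$, which has trace $0$ and determinant $-t$. This matrix is
$$\begin{pmatrix}a&b\\ c&-a\end{pmatrix},\qquad t=a^2+bc,$$
so $(a,b,c)$ are coordinates.

If neither $e_1$ nor $e_2$ generates $T$, then each generates a submodule of length at most $1$. As they generate $T$ together, they form a basis. The three charts thus cover $W'$, which is smooth of dimension $3$.

It follows that $W$ is smooth of pure dimension $4$. The function $t$ is nowhere locally constant, so every component of $W$ dominates $C$. The general fibre of $W\to C$ is $(\PP^1)^3$, hence $W$ is connected.

\medskip
$\bullet$ {\it The Betti numbers of $W$.}

Let $\C^*$ act by scaling the second summand of $\OO_D^{\oplus2}$. A point $(t,M)$ is fixed exactly when
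$$M=\OO_D(-D_1)\oplus\OO_D(-D_2),\qquad D_1,D_2\geq 0,\qquad D_1+D_2=\pi^*t .$$
Let $Z_d$ be the part of the fixed locus where $\deg D_1=d$. Then $Z_0$ and $Z_3$ are copies of $C$. A point of $Z_1$ is determined by the point $D_1\in D$, which is arbitrary. So $Z_1\cong D$, and likewise $Z_2\cong D$.

Each $Z_d$ meets the general fibre $(\PP^1)^3$, on which the action is the standard diagonal one. After inverting the action if necessary, $Z_d$ therefore has index $d$. By (\ref{BB}),
$$P_W=(1+x^6)\,P_C+(x^2+x^4)\,P_D,$$
which gives the stated Betti vector.
\end{pf}

\begin{lemma}\label{cover}
For every integer $\gamma\geq\max(0,\,3g-2)$ there is a map $\pi:D\to C$ as in Proposition \ref{cube} with $g(D)=\gamma$.
\end{lemma}

\begin{pf}
Put $r=\gamma-3g+2\geq 0$ and remove $2r$ points from $C$. The fundamental group of the complement has generators $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g,\epsilon_1,\dots,\epsilon_{2r}$ and the single relation $\prod[\alpha_i,\beta_i]\prod\epsilon_j=1$. We define a homomorphism from it to the symmetric group $S_3$.

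If $g\geq 1$, send $\alpha_1$ to a $3$-cycle, the other $\alpha_i$ and all the $\beta_i$ to the identity, and all the $\epsilon_j$ to $(12)$. If $g=0$, then $r\geq 2$; send $\epsilon_1,\epsilon_2$ to $(23)$ and the other $\epsilon_j$ to $(12)$.

In both cases the relation holds and the image is transitive. Riemann's existence theorem gives a connected triple cover with $2r$ simple branch points. Its genus is $3g-2+r=\gamma$, by the Riemann--Hurwitz formula.
\end{pf}

\section{Betti numbers of K\"ahler fourfolds.}\label{end}

By (\ref{blow}), blowing up a point of a fourfold adds $(0,1,0,1)$ to its Betti vector. Blowing up a smooth connected curve of genus $h$ adds $(0,1,2h,2)$.

\medskip

\begin{pf}[Proof of Theorem \ref{real}]
Let $C$ be a curve of genus $g=b_1/2$.

\medskip
$\bullet$ {\it First case: $b_4>b_2\geq 3$.} The integers
$$m=b_4-b_2-1,\qquad h=(b_3-b_1)/2,\qquad k=b_2-3$$
are non-negative. Let $V$ be the fourfold of Proposition \ref{quad} for this value of $m$. A smooth fibre of $V\to C$ contains a smooth quadric surface. On this surface, a smooth curve $\Gamma$ of bidegree $(2,h+1)$ is connected of genus $h$. Blow up $\Gamma$, and then $k$ points. The resulting projective fourfold has Betti vector
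$$(2g,\ 3+k,\ 2g+2h,\ 4+m+k)=(b_1,b_2,b_3,b_4).$$

$\bullet$ {\it Second case: $b_4=b_2\geq 2$ and $b_3\geq 3b_1-4$.} The integer $\gamma=b_3/2$ satisfies $\gamma\geq\max(0,3g-2)$. Lemma \ref{cover} and Proposition \ref{cube} give a projective fourfold with Betti vector $(b_1,2,b_3,2)$. It remains to blow up $b_2-2$ points.

\medskip
Finally, if $b_1\leq 2$, then $3b_1-4\leq b_1\leq b_3$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
If $X$ is projective, take $Y=X$. Otherwise, its Betti vector is admissible and has $b_2\geq 3$. If $b_4>b_2$, case 1 of Theorem \ref{real} provides $Y$. If $b_4=b_2$, then $b_1\leq 2$ by Theorem \ref{crit}, and case 2 of Theorem \ref{real} provides $Y$.
\end{pf}

\section{Bibliography.}

\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

[BB73] A. Bia\l ynicki-Birula. Some theorems on actions of algebraic groups. Ann. of Math. 98 (1973), 480--497.

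[Bi89] E. Bifet. Sur les points fixes du sch\'ema ${\rm Quot}_{\OO_X^r/X/k}$ sous l'action du tore ${\bf G}_{m,k}^r$. C. R. Acad. Sci. Paris 309 (1989), 609--612.

[C06] F. Campana. Isotrivialit\'e de certaines familles k\"ahl\'eriennes de vari\'et\'es non projectives. Math. Z. 252 (2006), 147--156.

[D71] P. Deligne. Th\'eorie de Hodge II. Publ. Math. IH\'ES 40 (1971), 5--57.

[Fr59] T. Frankel. Fixed points and torsion on K\"ahler manifolds. Ann. of Math. 70 (1959), 1--8.

[Fu18] T. Fukuoka. Relative linear extensions of sextic del Pezzo fibrations. Preprint (2018).

[K54] K. Kodaira. On K\"ahler varieties of restricted type. Ann. of Math. 60 (1954), 28--48.

[K63] K. Kodaira. On compact analytic surfaces III. Ann. of Math. 78 (1963), 1--40.

[KS13] D. Kotschick, S. Schreieder. The Hodge ring of K\"ahler manifolds. Compositio Math. 149 (2013), 637--657.

[L17] H.-Y. Lin. Algebraic approximations of compact K\"ahler threefolds. arXiv:1710.01083.

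[PS19] M. Paulsen, S. Schreieder. The construction problem for Hodge numbers modulo an integer. Algebra Number Theory 13 (2019), 2427--2434.

[Sa90] M. Saito. Decomposition theorem for proper K\"ahler morphisms. T\^ohoku Math. J. 42 (1990), 127--148.

[Sc15] S. Schreieder. On the construction problem for Hodge numbers. Geom. Topol. 19 (2015), 295--342.

[Si04] C. Simpson. The construction problem in K\"ahler geometry. In: Different faces of geometry, Kluwer/Plenum (2004), 365--402.

[V04] C. Voisin. On the homotopy types of compact K\"ahler and complex projective manifolds. Invent. Math. 157 (2004), 329--343.

[Y77] S.-T. Yau. Calabi's conjecture and some new results in algebraic geometry. Proc. Nat. Acad. Sci. USA 74 (1977), 1798--1799.

\end{document}
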